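\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\C}{\mathsf{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the vulnerability of robust\\ preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Eckhoff and M\"orters proved that a robust preferential attachment network loses its robustness when a proportion $\eps>0$ of its oldest vertices is deleted, and found the behaviour of the critical percolation parameter as $\eps\downarrow0$. We give a short, self-contained proof that uses neither branching processes nor spectral theory. Up to a bounded expected number of edges, the damaged network is a graph whose edges are independent given gamma distributed vertex weights. Exploring this graph from a few random seeds leads to a fixed point equation, which we reduce to a comparison with a scalar Riccati equation. This yields the critical parameter exactly, for every $\eps$. For power law exponent three and small $\eps$ it is an explicit multiple of $1/\log(1/\eps)$, with a constant strictly larger than the conjectured one.
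\end{abstract}

\noindent{\bf Key words:} Preferential attachment, targeted attack, percolation, giant component, mixed Poisson process, Riccati equation.

\smallskip
\noindent{\bf Mathematics Subject Classification:} Primary 05C80; Secondary 60K35, 90B15.

\section{Introduction}

\subsection{Motivation}

A network that survives the random failure of most of its nodes may still depend heavily on its hubs. For preferential attachment networks this contrast was first studied rigorously by Bollob\'as and Riordan~\cite{BR03}, in a model with power law exponent three. Dereich and M\"orters~\cite{DM09,DM13} introduced a model with tunable exponent and showed that it is \emph{robust} if the exponent is at most three: a giant component survives percolation with any positive retention probability. Eckhoff and M\"orters~\cite{EM} then proved that deleting an arbitrarily small proportion of the oldest vertices destroys robustness, and they quantified the effect.

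Their proof couples the neighbourhood of a vertex to a labelled tree, and this tree to a branching random walk with two killing boundaries and non-Poissonian offspring. Survival is characterised by a spectral radius, using the Krein--Rutman theorem and a martingale limit theorem. The spectral radius is then estimated by classifying ancestral lines. Several couplings, a variance bound and a sprinkling lemma are imported from~\cite{DM13}.

Later work has concentrated on undamaged networks. Eckhoff, M\"orters and Ortgiese~\cite{EMO} study the giant component near criticality, and Hazra, van der Hofstad and Ray~\cite{HHR} find the threshold for models with fixed outdegree from the spectral radius of their local limit. Critical windows for variants with independent edges are found by Jorritsma, Maillard and M\"orters~\cite{JMM} and by M\"orters and Sch\"atze~\cite{MS}. We are not aware of a second proof of the theorem in~\cite{EM}.

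This paper gives one that needs only textbook probability and calculus, and that replaces the spectral estimates by an exact formula. The further results of~\cite{EM}, on degrees, distances and other models, are not discussed.

\subsection{Mathematical framework}

Fix $\gamma\in[\frac12,1)$ and $\beta>0$, and let $f(k)=\gamma k+\beta$. The graph $\G_1$ consists of the single vertex~$1$. To obtain $\G_j$ from $\G_{j-1}$, add the vertex $j$ and join it to each $m<j$ independently with probability
\[
\frac{f(\text{indegree of $m$ in $\G_{j-1}$})}{j-1}\wedge1,
\]
where the indegree of $m$ is the number of its neighbours with larger label. The power law exponent of this network is $1+1/\gamma$.

For $\eps\in(0,1)$, the \emph{damaged graph} $\G_n^\eps$ is the subgraph of $\G_n$ induced by $\V_n^\eps=\{\lfloor\eps n\rfloor+1,\dots,n\}$. Retaining each of its vertices independently with probability~$p$ gives the graph $\G_n^\eps(p)$. As this graph is empty for $p=0$, we always take $p\in(0,1]$. Let $\C_n$ be its largest component, with ties broken by the smallest label. The sequence $(\G_n^\eps(p)\colon n\in\N)$ \emph{has a giant component} if $|\C_n|/(p|\V_n^\eps|)$, or equivalently $|\C_n|/n$, converges in probability to a positive constant. Events hold \emph{with high probability} if their probability tends to one as $n\to\infty$.

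\subsection{Statement of the main results}

Our aim is the following result, which is Theorem~1.1 of~\cite{EM}.

\begin{theorem}{\bf(Loss of connectivity)}\label{thm:main}
For every $\eps\in(0,1)$ there is $\pc(\eps)\in(0,1]$ such that $(\G_n^\eps(p)\colon n\in\N)$ has a giant component if and only if $p>\pc(\eps)$. As $\eps\downarrow0$, we have $\pc(\eps)\asymp1/\log(1/\eps)$ if $\gamma=\frac12$, and
\[
\pc(\eps)=\frac{2\gamma-1}{\sqrt{\beta(\gamma+\beta)}}\,\eps^{\gamma-1/2}\big[1+O\big(\eps^{\gamma-1/2}\log\eps\big)\big]\qquad\text{if }\gamma>\tfrac12.
\]
\end{theorem}

We deduce it from a sharper statement. For $p>0$ put
\begin{equation}\label{eq:ell}
Q(r)=(2\gamma-1)r+p\big(r^2+2\beta r+\beta(\gamma+\beta)\big),\qquad
\ell(p)=\int_0^\infty\frac{dr}{Q(r)}.
\end{equation}

\begin{theorem}{\bf(Exact threshold)}\label{thm:exact}
For all $\eps\in(0,1)$ and $p\in(0,1]$, the ratio $|\C_n|/n$ converges in probability to a constant, which is positive if and only if
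\[
\log(1/\eps)>\ell(p).
\]
In particular, if $\gamma=\frac12$, then
\begin{equation}\label{eq:half}
\pc(\eps)=\frac{c_\beta}{\log(1/\eps)}\wedge1,\qquad\text{where } c_\beta=\sqrt{2/\beta}\,\arctan\frac1{\sqrt{2\beta}}.
\end{equation}
\end{theorem}

For $\gamma=\frac12$, the preprint version of~\cite{EM} conjectures that $\pc(\eps)\log(1/\eps)$ tends to $1/\sqrt{\beta(\gamma+\beta)}$. The true limit $c_\beta$ exceeds this value by the factor $\alpha/\sin\alpha>1$, where $\alpha=\arctan(1/\sqrt{2\beta})$. For example, if $\beta=\frac12$ the limit is $\pi/2$ rather than $\sqrt2$.

\subsection{Main ideas of the proofs}

The first idea is to remove the dependence between edges once, for the whole graph. Suppose each vertex attracts edges at a Poisson rate proportional to a hidden gamma distributed weight. The conditional mean of the weight is then an affine function of the current indegree, so the attachment rule reappears through Bayes' formula. This is the classical representation of a linear birth process as a mixed Poisson process, see Kendall~\cite{Ken}. Berger, Borgs, Chayes and Saberi~\cite{BBCS} use such weights to describe the local limit of models with fixed outdegree. In the damaged graph all edge probabilities are of order $1/n$, and the representation is accurate for all but a few edges.

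The weighted graph is an inhomogeneous random graph in the sense of Bollob\'as, Janson and Riordan~\cite{BJR}. We use none of their results, but our fixed point equation and the symmetry argument for its uniqueness come from their theory. In place of a branching process we explore from a small positive density of random seeds, which is the ghost field of percolation theory~\cite{AB}. With the exponential thresholds of Sellke~\cite{Sel}, each generation of the exploration needs only a law of large numbers; see Neal~\cite{Neal} for the link between such epidemics and random graphs. The explored set has no more components than there are seeds. The youngest vertices therefore glue it together, by the sprinkling argument of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.

Finally, every solution of the fixed point equation is an affine function $u(x)+wv(x)$ of the weight~$w$, where $x$ is the birth time. The ratio $r=u/v$ must travel from $0$ to $\infty$ while $\log x$ runs through an interval of length $\log(1/\eps)$. Its speed is below $Q(r)$, and close to $Q(r)$ for small solutions. This explains the threshold. Differential equations of Riccati type have been used before to locate the transition in uniformly grown graphs, see Callaway et al.~\cite{CHKNS}.

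\subsection{Overview}

Section~\ref{sec:limit} introduces the limiting equation and states its two properties that we need. The main theorems are deduced in Section~\ref{sec:mainproof}, and the equation is analysed in Section~\ref{sec:riccati}. Section~\ref{sec:approx} proves that the equation describes the largest component.

\section{Connectivity and a fixed point equation}

\subsection{The limiting equation}\label{sec:limit}

Fix $\eps\in(0,1)$ and $p\in(0,1]$. Let $\xi$ be a gamma variable with density proportional to $w^{\beta/\gamma-1}e^{-w/\gamma}$. Then $\E\xi=\beta$ and $\E\xi^2=\beta(\gamma+\beta)$, so that
\begin{equation}\label{eq:Q}
Q(r)=(2\gamma-1)r+p\,\E\big[(r+\xi)^2\big].
\end{equation}
A \emph{type} $\phi=(x,w)$ stands for a vertex with label $xn$ and weight $w$. We will sometimes stop the growth of the network at time $bn$, for $b\in(\eps,1]$. Accordingly, let $\Phi_b=[\eps,b]\times(0,\infty)$, equipped with the measure $\mu(dx,dw)=p\,dx\,\P(\xi\in dw)$.

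Let $\kappa$ be the symmetric kernel on $\Phi_1$ given by
\[
\kappa\big((x,w),(y,w')\big)=w\,x^{-\gamma}y^{\gamma-1}\qquad\text{for }x<y,
\]
and equal to zero for $x=y$. Note that $\kappa\le(w+w')/\eps$. For measurable $g\colon\Phi_1\to[0,1]$ and $\phi\in\Phi_1$ put
\[
T_bg(\phi)=\int_{\Phi_b}\kappa(\phi,\phi')\,g(\phi')\,\mu(d\phi').
\]
On $\Phi_b$ we have $T_bg(x,w)=u(x)+wv(x)$, with the continuous functions
\begin{equation}\label{eq:uv}
\begin{split}
u(x)&=p\,x^{\gamma-1}\int_\eps^x y^{-\gamma}\,\E[\xi g(y,\xi)]\,dy,\\
v(x)&=p\,x^{-\gamma}\int_x^b y^{\gamma-1}\,\E[g(y,\xi)]\,dy.
\end{split}
\end{equation}
Given $h>0$, define functions on $\Phi_1$ by
\begin{equation}\label{eq:iter}
F_0=h,\qquad F_{t+1}=h+T_b\big(1-e^{-F_t}\big).
\end{equation}
By induction they are nondecreasing in $t$, $b$ and $h$, and bounded by $h+(w+\beta)/\eps$. Hence the limits $F^{b,h}=\lim_{t\to\infty}F_t$ and $F^{b,0}=\lim_{h\downarrow0}F^{b,h}$ exist. By dominated convergence, $F=F^{b,h}$ satisfies
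\begin{equation}\label{eq:fix}
F=h+T_b\big(1-e^{-F}\big)
\end{equation}
for every $h\ge0$. We write
\[
\zeta(b,h)=\int_{\Phi_b}\big(1-e^{-F^{b,h}}\big)\,d\mu,
\]
and observe that $\zeta(b,h)\downarrow\zeta(b,0)$ as $h\downarrow0$.

\begin{theorem}\label{thm:size}
As $n\to\infty$, we have $|\C_n|/n\to\zeta(1,0)$ in probability.
\end{theorem}

This is proved in Section~\ref{sec:approx}. The next proposition, proved in Section~\ref{sec:riccati}, tells us when the limit is positive.

\begin{proposition}\label{pro:fix}
{\rm(a)} For $b\in(\eps,1]$, we have $\zeta(b,0)>0$ if and only if $\log(b/\eps)>\ell(p)$.

{\rm(b)} As $b\uparrow1$, we have $\zeta(b,0)\to\zeta(1,0)$.
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}}\label{sec:mainproof}

The first assertion of Theorem~\ref{thm:exact} is Theorem~\ref{thm:size} combined with Proposition~\ref{pro:fix}(a). By~\eqref{eq:ell}, the function $\ell$ is continuous and strictly decreasing on $(0,\infty)$, with $\ell(0+)=\infty$ and $\ell(\infty)=0$. So there is a giant component precisely if $p$ exceeds
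\[
\pc(\eps):=\ell^{-1}\big(\log(1/\eps)\big)\wedge1\in(0,1],
\]
and $\pc(\eps)\to0$ as $\eps\downarrow0$.

If $\gamma=\frac12$, then $Q(r)=p\big((r+\beta)^2+\beta/2\big)$. Hence $\ell(p)=c_\beta/p$, which gives~\eqref{eq:half}.

If $\gamma>\frac12$, put $\theta=\gamma-\frac12$, $\sigma=\sqrt{\beta(\gamma+\beta)}$ and, for small $p$,
\[
A=\theta+\beta p,\qquad D=\sqrt{A^2-\sigma^2p^2}=\sqrt{\theta^2+2\theta\beta p-\beta\gamma p^2}.
\]
Then $\theta\le D\le A$ for small $p$. The roots of $Q(r)=pr^2+2Ar+p\sigma^2$ are $-(A\pm D)/p$, and partial fractions give
\[
\ell(p)=\frac1{2D}\log\frac{A+D}{A-D}=\frac1D\log\frac{A+D}{\sigma p}.
\]
For small $\eps$, the value $p=\pc(\eps)$ therefore satisfies
\begin{equation}\label{eq:implicit}
p=\frac{A+D}{\sigma}\,\eps^{D}.
\end{equation}
As $D\ge\theta$, this shows that $p=O(\eps^\theta)$. Consequently $A$ and $D$ both equal $\theta+O(\eps^\theta)$. Substituting this into~\eqref{eq:implicit} yields
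\[
\pc(\eps)=\frac{2\theta}{\sigma}\,\eps^\theta\big[1+O(\eps^\theta\log\eps)\big],
\]
as required.\footnote{Using $D=\theta+\beta p+O(p^2)$, the bracket equals $1-\frac{2\theta\beta}{\sigma}\eps^\theta\log(1/\eps)+O(\eps^\theta)$, so the error term is sharp. For $\beta>\gamma/3$ this lies slightly below the explicit lower bound in Proposition~2.5(b) of the preprint version of~\cite{EM}. The count made there appears to omit a factor two for the choice of the first operator in each block, which does not affect the theorem.}\qed

\subsection{Proof of Proposition~\ref{pro:fix}}\label{sec:riccati}

\begin{proof}[Proof of (a)]
Let $h\ge0$ be such that $\zeta(b,h)>0$, which is automatic if $h>0$. Write $F=F^{b,h}$ and $g=1-e^{-F}$. As $\kappa(\phi,\cdot)>0$ almost everywhere, \eqref{eq:fix} shows that $F$ and $g$ are positive everywhere. On $\Phi_b$ we have $F=h+u+wv$, with $u,v$ as in~\eqref{eq:uv}. In particular $g$ is continuous there, so $u$ and $v$ are continuously differentiable, with
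\[
xu'=(\gamma-1)u+p\,\E[\xi g(x,\xi)],\qquad xv'=-\gamma v-p\,\E[g(x,\xi)].
\]
Moreover $u(\eps)=v(b)=0$, $u(b)>0$, and $v>0$ on $[\eps,b)$. The ratio $r=u/v$ thus runs from $0$ to $\infty$ on $[\eps,b)$, whence
\begin{equation}\label{eq:travel}
\ell(p)=\int_\eps^b\frac{xr'(x)}{Q(r(x))}\,\frac{dx}x.
\end{equation}
By the quotient rule,
\begin{equation}\label{eq:riccati}
xr'=(2\gamma-1)r+p\,\E\Big[(r+\xi)\,\frac{g(x,\xi)}{v}\Big].
\end{equation}

Suppose that $\zeta(b,0)>0$, and take $h=0$. Then $g(x,\xi)<F(x,\xi)=v\,(r+\xi)$. Comparing~\eqref{eq:riccati} with~\eqref{eq:Q} gives $xr'<Q(r)$, and so $\ell(p)<\log(b/\eps)$ by~\eqref{eq:travel}.

Suppose instead that $\zeta(b,0)=0$, and take $h>0$. By~\eqref{eq:uv}, both $u$ and $v$ are bounded by
\[
\eta_h:=\frac1\eps\int_{\Phi_b}(1+w)\,g\,d\mu,
\]
which tends to zero as $h\downarrow0$ by dominated convergence. The inequality $1-e^{-y}\ge y(1-y)$ with $y=u+\xi v$ gives
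\[
g(x,\xi)\ge v\,(r+\xi)\big(1-\eta_h(1+\xi)\big).
\]
Let $C$ be the supremum of $\E[(1+\xi)(r+\xi)^2]/\E[(r+\xi)^2]$ over $r\ge0$. It is finite, since numerator and denominator are positive quadratics in $r$. Now~\eqref{eq:riccati} and $\gamma\ge\frac12$ imply $xr'\ge(1-C\eta_h)Q(r)$. Inserting this into~\eqref{eq:travel} and letting $h\downarrow0$ yields $\ell(p)\ge\log(b/\eps)$.
\end{proof}

\begin{proof}[Proof of (b)]
By monotonicity we may assume $\zeta(1,0)>0$. By~(a), also $\zeta(b,0)>0$ for $b$ close to one. Hence $F=F^{1,0}$ and $\tilde F=\lim_{b\uparrow1}F^{b,0}$ satisfy $0<\tilde F\le F$. By monotone convergence, $\tilde F$ also solves~\eqref{eq:fix} with $b=1$ and $h=0$. The symmetry of $\kappa$ therefore gives
\[
\int_{\Phi_1}F\big(1-e^{-\tilde F}\big)\,d\mu=\int_{\Phi_1}\tilde F\big(1-e^{-F}\big)\,d\mu<\infty.
\]
Since $(1-e^{-y})/y$ is strictly decreasing, the first integrand is at least the second, with equality only where $\tilde F=F$. So $\tilde F=F$ almost everywhere, and the claim follows by monotone convergence.
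\end{proof}

\section{Approximation by a weighted graph}\label{sec:approx}

In this section, implied constants may depend on $\beta,\gamma,\eps$ and $h$, but not on $n$ or on the vertices considered.

\subsection{Coupling the network to a weighted graph}

Give the vertices $i\in\V_n^\eps$ independent copies $\xi_i$ of $\xi$ as weights, and put $\phi_i=(i/n,\xi_i)$. Given the weights, let $\HH_n$ be the graph on $\V_n^\eps$ in which each edge $\{i,j\}$ is present independently with probability $1-\exp(-\kappa(\phi_i,\phi_j)/n)$.

\begin{lemma}\label{lem:coupling}
The graphs $\G_n^\eps$ and $\HH_n$ can be coupled so that the expected number of edges belonging to exactly one of them is $O(1)$.
\end{lemma}

\begin{proof}
In both graphs, the sets of edges joining $m$ to vertices with larger label are independent for different $m$. It therefore suffices to couple these sets for a fixed $m\in\V_n^\eps$ with expected discrepancy $O(1/n)$.

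For $m<j\le n$ let $a_j=m^{-\gamma}j^{\gamma-1}$, so that $\kappa(\phi_m,\phi_j)/n=\xi_ma_j$. Given $\xi_m$, let the $Y_j$ be independent Poisson variables with means $\xi_ma_j$. We use $I_j=Y_j\wedge1$ as the indicator of the edge $\{m,j\}$ in $\HH_n$. Put $K_j=\sum_{m<l\le j}Y_l$. As $a_j\le1/(\eps n)$, we have
\begin{equation}\label{eq:moments}
\E f(K_j)=O(1),\qquad\E[Y_j-I_j]\le\E[Y_j(Y_j-1)]=a_j^2\,\E\xi^2=O(n^{-2}).
\end{equation}
By Bayes' formula, given $(Y_l\colon l<j)$ the weight $\xi_m$ is gamma distributed with shape $\beta/\gamma+K_{j-1}$ and rate $1/\gamma+\sum_{m<l<j}a_l$. Hence
\begin{equation}\label{eq:bayes}
\E[Y_j\mid Y_l,\,l<j]=\frac{a_j\,f(K_{j-1})}{1+\gamma\sum_{m<l<j}a_l}=f(K_{j-1})\Big(\frac1{j-1}+O(n^{-2})\Big).
\end{equation}
Here we used that $a_j=(j/m)^\gamma/j$ and that, by comparison with an integral, the denominator is $(j/m)^\gamma+O(1/n)$.

We now construct the indicators $X_j$ of the edges $\{m,j\}$ in $\G_n^\eps$ one after another, writing $Z_j=\sum_{m<l\le j}X_l$. Given $(X_l,Y_l\colon l<j)$, the variable $I_j$ is Bernoulli with parameter $q_j=\E[I_j\mid Y_l,\,l<j]$. Using $I_j$ and fresh randomness, choose $X_j$ to be Bernoulli with parameter $\frac{f(Z_{j-1})}{j-1}\wedge1$, in such a way that the conditional probability of $X_j\ne I_j$ is the absolute difference of the two parameters. Then $(X_j)$ has the required law. Since $q_j\in[0,1]$, we obtain from~\eqref{eq:moments} and~\eqref{eq:bayes} that
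\[
\E|X_j-Y_j|\le\E\Big|\frac{f(Z_{j-1})}{j-1}-q_j\Big|+O(n^{-2})\le\frac{\gamma\,\E|Z_{j-1}-K_{j-1}|}{j-1}+O(n^{-2}).
\]
Thus $d_j=\sum_{m<l\le j}\E|X_l-Y_l|$ satisfies $d_m=0$ and $d_j\le(1+\frac1{\eps n})\,d_{j-1}+O(n^{-2})$. It follows that $d_n=O(1/n)$. As $|X_j-I_j|\le|X_j-Y_j|$, this completes the proof.
\end{proof}

\subsection{Exploring from random seeds}

Fix $b\in(\eps,1]$ and $h>0$. Independently of the graphs, retain each vertex of $\V_n^\eps$ with probability $p$, and declare each retained vertex a \emph{seed} with probability $1-e^{-h}$. A given set of $k$ retained vertices contains no seed with probability $e^{-hk}$, and we will use that
\begin{equation}\label{eq:seedless}
k\,e^{-hk}\le1/h.
\end{equation}
Let $W$ be the set of retained vertices with label at most $bn$. For a graph $\G$ on $\V_n^\eps$, let $R(\G)$ be the union of those components of the induced subgraph $\G[W]$ that contain a seed.

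\begin{proposition}\label{pro:seeds}
As $n\to\infty$, we have $|R(\G_n^\eps)|/n\to\zeta(b,h)$ in probability.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to bounded distances in $\HH_n$.} Inserting an edge into a fixed graph can enlarge $R$ only by the component of one of its two endpoints, and only if that component has no seed. By~\eqref{eq:seedless}, the expected gain is at most $2/h$. Pass from $\G_n^\eps\cap\HH_n$ to either graph one edge at a time. Lemma~\ref{lem:coupling} then gives $\E|R(\G_n^\eps)\triangle R(\HH_n)|=O(1)$.

Let $S_t$ be the set of vertices within distance $t$ of a seed in $\HH_n[W]$. The ball of radius $t$ around a vertex of $R(\HH_n)\setminus S_t$ contains more than $t$ vertices and no seed. Hence $\E|R(\HH_n)\setminus S_t|\le ne^{-ht}$. With $F_t$ as in~\eqref{eq:iter}, it thus suffices to show that, for each fixed $t$,
\begin{equation}\label{eq:goal}
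\frac{|S_t|}n\to\int_{\Phi_b}\big(1-e^{-F_t}\big)\,d\mu\qquad\text{in probability}.
\end{equation}

\emph{Step 2: Thresholds.} For $S\subseteq W$ let $L_j(S)=h+\frac1n\sum_{i\in S}\kappa(\phi_j,\phi_i)$, and put $S_{-1}=\emptyset$. Given the weights, $W$ and $S_0,\dots,S_t$, the vertices $j\in W\setminus S_t$ enter $S_{t+1}$ independently, with probabilities
\[
1-\exp\big(-[L_j(S_t)-L_j(S_{t-1})]\big).
\]
Let the $\tau_j$ be independent standard exponential variables, independent of the weights and of $W$. By their lack of memory, the recursion
\[
S_0=\{j\in W\colon\tau_j\le h\},\qquad S_{t+1}=\{j\in W\colon\tau_j\le L_j(S_t)\}
\]
produces sets with the same law, so we may take it as the definition of $S_t$. We compare $S_t$ with
\[
S_t^*=\{j\in W\colon\tau_j\le F_t(\phi_j)\}.
\]
The vertices $j\in(\eps n,bn]$ belong to $S_t^*$ independently, with probabilities $p\,\E[1-e^{-F_t(j/n,\xi)}]$. As $F_t$ is continuous on $\Phi_b$, Chebyshev's inequality proves~\eqref{eq:goal} for $S_t^*$. It remains to show that
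\[
\delta_t:=\max_j\P\big(j\in S_t\triangle S_t^*\big)\to0\qquad\text{as }n\to\infty.
\]

\emph{Step 3: Induction over $t$.} Clearly $\delta_0=0$. Suppose that $\delta_t\to0$. All estimates below are uniform in $j\in(\eps n,bn]$. By the Cauchy--Schwarz inequality,
\[
\E\big|L_j(S_t)-L_j(S_t^*)\big|\le\frac1{\eps n}\sum_i\E\big[(\xi_i+\xi_j)\mathbf 1\{i\in S_t\triangle S_t^*\}\big]=O\big(\sqrt{\delta_t}\big).
\]
Given $\xi_j$, the variable $L_j(S_t^*)$ is a sum of independent terms, with total variance $O((1+\xi_j^2)/n)$. Its conditional mean is $h+u(j/n)+\xi_jv(j/n)$, where $g=1-e^{-F_t}$ and the integrals in~\eqref{eq:uv} are replaced by Riemann sums. The integrands are continuous on $[\eps,b]$, so this mean differs from $F_{t+1}(\phi_j)$ by at most $(1+\xi_j)\,o(1)$. Altogether,
\[
\E\big|L_j(S_t)-F_{t+1}(\phi_j)\big|\to0.
\]
If $j\in S_{t+1}\triangle S_{t+1}^*$, then $\tau_j$ lies between $L_j(S_t)$ and $F_{t+1}(\phi_j)$. For every $\eta>0$, the probability of this is at most
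\[
\P\big(|\tau_j-F_{t+1}(\phi_j)|\le\eta\big)+\P\big(|L_j(S_t)-F_{t+1}(\phi_j)|>\eta\big)\le2\eta+o(1),
\]
because $\tau_j$ is independent of $\phi_j$ and has density at most one. Hence $\delta_{t+1}\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

\emph{Upper bound.} Take $b=1$ and $h>0$. The component $\C_n$ does not depend on the seeds, and it either lies in $R=R(\G_n^\eps)$ or contains no seed. So $\E|\C_n\setminus R|\le1/h$ by~\eqref{eq:seedless}. By Proposition~\ref{pro:seeds}, for every $\eta>0$ we have $|\C_n|/n\le\zeta(1,h)+\eta$ with high probability. Now let $h\downarrow0$.

\smallskip
\noindent\emph{Lower bound.} Fix $b\in(\eps,1)$ and $\eta>0$. Put $q=p(1-e^{-\beta\eta})^2$, and choose $h>0$ with $2h<q(1-b)$. Condition on $\G_{\lfloor bn\rfloor}$, on $W$ and on the seeds in $W$. This determines $R=R(\G_n^\eps)$. With high probability, $|R|\ge(\zeta(b,0)-\eta)n$ by Proposition~\ref{pro:seeds}, and $W$ contains at most $2hn$ seeds. In that case $R$ consists of at most $2hn$ components of $\G_n^\eps[W]$.

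A \emph{split} is a partition of $R$ into two unions of these components, each with at least $\eta n$ vertices. There are at most $2^{2hn}$ splits. Let $n\ge\beta$. Whatever happened before its arrival, a vertex $j\in(bn,n]$ is joined to the older vertices independently, to each with probability at least $\beta/n$. So, for a fixed split, $j$ is retained and adjacent to both parts with conditional probability at least $q$. The probability that some split is bridged by no such vertex is therefore at most
\[
2^{2hn}e^{-q(1-b)n}\to0.
\]

Suppose that every split is bridged and that $|R|>2\eta n$. Collect components of $\G_n^\eps(p)$ one at a time, until together they first cover at least $\eta n$ vertices of $R$. The rest of $R$ has fewer than $\eta n$ vertices, for otherwise we would have found a split with no bridge. Hence the last component collected has at least $|R|-2\eta n$ vertices. The bound $|\C_n|\ge|R|-2\eta n$ is trivial if $|R|\le2\eta n$, so in either case
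\[
|\C_n|/n\ge\zeta(b,0)-3\eta\qquad\text{with high probability}.
\]
Letting $\eta\downarrow0$ and $b\uparrow1$, and using Proposition~\ref{pro:fix}(b), completes the proof.\qed

\end{document}
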